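\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Stability and absolute minimality of Hopf vector fields on Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Remark}

\newcommand{\dv}{\,{\rm dv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, in every dimension and for all values of the parameters, when the Hopf vector field of a Berger sphere is stable for the generalized energy, and we compute its Jacobi spectrum. The known Lorentzian instability is extended to all critical points on all closed Lorentzian manifolds. We then show that stability is equivalent to absolute minimality on a large range of parameters, although the equivalence fails somewhere in each dimension. If the fibres are spacelike and short enough, the Hopf vector field and its opposite are the only minimizers of the energy and of the volume.
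\end{abstract}

\section{Introduction}

The volume $F$ and the energy $E$ of a unit vector field on $(M,g)$ are those of the section that it defines, when $TM$ carries the Sasaki metric. Using a second metric $\tilde g$ on the domain gives the generalized energy $E_{\tilde g}$ of Gil-Medrano \cite{GM}. On the round $3$-sphere, Hopf vector fields minimize the volume, by Gluck and Ziller \cite{GZ}, and the energy, by Brito \cite{Br}. On round spheres of higher dimension they are unstable for the energy, by Wood \cite{Wo}. The book \cite{GM2} surveys the subject.

Multiplying the metric of $S^{2m+1}$ by $\mu\neq0$ along the Hopf fibres gives the Berger metric $g_\mu$, which is Lorentzian if $\mu<0$. Its unit Hopf vector field $V^\mu$ is critical for $F$ and for every $E_{g_\lambda}$. For $\mu>0$, Gil-Medrano and Hurtado \cite{GMH} settled the stability for $E$ and $F$, and obtained partial results for $E_{g_\lambda}$. Hurtado \cite[Theorem 3.6]{Hu} then proved that $V^\mu$ is unstable for $E$ and $F$ if $\mu<0$, and for $E_{g_\lambda}$ if $\lambda<0$. She also completed the classification on $S^3$, and left it open for $m\geq2$.

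In this work we complete that theorem to a necessary and sufficient condition in all dimensions, and we study the corresponding global question.

In Section 3 we show that its Lorentzian statements depend neither on the sphere nor on the Hopf vector field: {\it on a closed Lorentzian manifold, every unit timelike critical point of the energy or of the volume has infinite index, and the same holds for $E_{\tilde g}$ whenever $\tilde g$ is Lorentzian}. In contrast, if $g$ is Lorentzian and $\tilde g$ is Riemannian, every critical point of $E_{\tilde g}$ is an absolute minimizer.

In Section 4 we diagonalize the Hessian at $V^\mu$ and solve the problem left open in \cite{GMH,Hu}. With $c_1=2$ and $c_n=2m(n-1)-2$ for $n\geq2$, we prove that {\it $V^\mu$ is stable for $E_{g_\lambda}$ if and only if $\lambda>0$ and
$$(\mu-n)^2\geq\lambda\big((2m-1)\mu-c_n\big)\qquad\text{for all integers } n\geq1.$$}%
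For $m\geq2$, no finite subfamily of these inequalities suffices. The spectrum on the round $S^3$ was found by Higuchi, Kay and Wood \cite{HKW}. A related operator, the Jacobi operator of the Hopf map on Berger spheres, has been studied by Lara \cite{La}.

In Section 5 we ask whether a stable Hopf vector field is an absolute minimizer. We prove that {\it this is so if $\mu\leq2/(2m+3)$, if $2\leq\mu\leq2m+2$ and, when $m\geq4$, for all $\mu\geq2$}. It is not so in general, and we give counterexamples for every $m$. For the energy and $m\geq2$, we obtain that {\it $\pm V^\mu$ are the only minimizers if $0<\mu\leq(2m+2)^{-1/2}$}, and that $2m+2$ cannot be replaced by $2m+c$ with a constant $c<2$. They are also the only minimizers of the volume for small $\mu>0$. The closest minimality results that we know concern dimension three \cite{GZ,Br,GMH} and non-simply connected quotients of round spheres \cite{PV}.

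\section{Preliminaries}

Let $M$ be closed and connected, of dimension at least two, with a Riemannian or Lorentzian metric $g$. Vector fields are smooth, and in the Lorentzian case unit vector fields are timelike. Thus $g$ is positive definite on $U^\bot$ for every unit $U$. The metric induced by $U$ is $U^*g^S=g+g(\nabla U,\nabla U)$, and
$$E_{\tilde g}(U)=\frac12\int_M\tr_{\tilde g}(U^*g^S)\dv_{\tilde g},\qquad E=E_g,\qquad F(U)={\rm vol}(M,U^*g^S).$$
If $g$ is Lorentzian, $F$ is considered on the open set of those $U$ for which $U^*g^S$ is Lorentzian. All variations are through unit vector fields. A critical point is stable if its Hessian is positive semi-definite. Its index is the supremum of the dimensions of the subspaces on which the Hessian is negative definite.

Let $S=S^{2m+1}\subset\mathbb C^{m+1}$, $m\geq1$, with coordinates $z=(z_0,\dots,z_m)$. We write $\langle\,,\rangle$ for the real Euclidean product, $J$ for multiplication by $i$, ${\rm dv}$ for the round measure and $\|\cdot\|$ for its $L^2$ norm. Put $V=iz$. The metric $g_\mu$ agrees with the round one on $V^\bot$ and satisfies $g_\mu(V,V)=\mu$ and $g_\mu(V,V^\bot)=0$. The Hopf vector field is $V^\mu=V/\sqrt{|\mu|}$.

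A horizontal vector field is a map $A:S\to\mathbb C^{m+1}$ with $\bar z\cdot A=\sum\bar z_jA_j=0$, and the horizontal projection is $P(v)=v-(\bar z\cdot v)z$. For horizontal $X$ and $A$, put $D_XA=P(X(A))$. The Levi-Civita connection of $g_\mu$ is given by (see \cite[Section 2]{Hu})
\begin{equation}\label{con}
\begin{aligned}
\nabla^\mu_XV&=\mu JX,&\qquad \nabla^\mu_XA&=D_XA+\langle JA,X\rangle V,\\
\nabla^\mu_VV&=0,&\nabla^\mu_VA&=V(A)+(\mu-1)JA.
\end{aligned}
\end{equation}
We denote by $\{E_i\}$ a local orthonormal horizontal frame, so that $|DA|^2=\sum|D_{E_i}A|^2$. For a real function $u$, $Du$ is its horizontal gradient. By \eqref{con}, the second variation formula of \cite{GMH} and \cite[Proposition 2.9]{Hu} takes the following form.

\begin{prop}[\cite{GMH,Hu}]
For all $\lambda,\mu\neq0$, $V^\mu$ is a critical point of $E_{g_\lambda}$ on $(S,g_\mu)$ and, for horizontal $A$,
\begin{equation}\label{hess}
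(Hess\,E_{g_\lambda})_{V^\mu}(A)=\sqrt{|\lambda|}\int_S\Big(|DA|^2-(2m-1)\mu|A|^2+\frac1\lambda|\nabla^\mu_VA|^2\Big)\dv.
\end{equation}
\end{prop}

Let $\Delta\geq0$ be the round Laplacian and $\Delta_h=\Delta+V^2$ the horizontal Laplacian, acting componentwise on maps. Since $\bar z\cdot X(A)=-\bar X\cdot A$, we have $\sum|E_i(A)|^2=|DA|^2+2|A|^2$. Hence \eqref{hess} equals $\sqrt{|\lambda|}\int_S\langle\cJ A,A\rangle\dv$, where the Jacobi operator is
\begin{equation}\label{jac}
\cJ=L-(2m-1)\mu-\frac1\lambda(\nabla^\mu_V)^2,\qquad L=P\Delta_h-2.
\end{equation}

Finally, let $\cH^{p,q}$ be the space of harmonic polynomials that are homogeneous of degree $p$ in $z$ and $q$ in $\bar z$. It is zero if an index is negative. The space $L^2(S,\mathbb C)$ is the orthogonal sum of the $\cH^{p,q}$ (see \cite{Fo}), and
$$\nu_{p,q}:=\dim_{\mathbb C}\cH^{p,q}=\frac{p+q+m}{m}\binom{p+m-1}{p}\binom{q+m-1}{q}\qquad(p,q\geq0).$$
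On $\cH^{p,q}$ we have $V=i(p-q)$ and $\Delta_h=\sigma_{p,q}:=4pq+2m(p+q)$.

\section{Lorentzian metrics}

The proof of instability in \cite{Hu} uses explicit polynomial vector fields. The underlying reason is local: the classical Legendre condition of the calculus of variations fails.

\begin{thm}\label{lor}
Let $U$ be a unit vector field on $(M,g)$. Assume that either
\begin{itemize}
\item[a)] $\tilde g$ is Lorentzian and $U$ is critical for $E_{\tilde g}$, or
\item[b)] $g$ is Lorentzian and $U$ is critical for $F$.
\end{itemize}
Then $U$ has infinite index, both for the functional and for its opposite.
\end{thm}

\begin{proof}
Put $h=\tilde g$ in case a) and $h=U^*g^S$ in case b). For $A\perp U$, let $U_s$ be the normalization of $U+sA$. The first two derivatives of $U_s^*g^S$ at $s=0$ are
\begin{align*}
h_1&=g(\nabla A,\nabla U)+g(\nabla U,\nabla A),\\
h_2&=2g(\nabla A,\nabla A)-2g(U,U)|A|^2g(\nabla U,\nabla U).
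\end{align*}
In cases a) and b) respectively, the Hessian is the integral with respect to ${\rm dv}_h$ of
$$\tfrac12\tr_hh_2\qquad\text{and}\qquad\tfrac12\tr_hh_2+\tfrac14(\tr_hh_1)^2-\tfrac12\tr\big((h^{-1}h_1)^2\big).$$
On a small ball choose a field $Z\perp U$ with $g(Z,Z)=1$, and take $A=\phi Z$ with $\phi$ supported in the ball. Put $\eta=g(Z,\nabla U)$. Up to terms containing an undifferentiated $\phi$, we have $h_1=d\phi\otimes\eta+\eta\otimes d\phi$ and $h_2=2\,d\phi\otimes d\phi$. So the Hessian is
$$\int_M\big(c\,h^{-1}(d\phi,d\phi)+\phi\,Y(\phi)+b\,\phi^2\big)\dv_h,$$
where the vector field $Y$ and the function $b$ do not depend on $\phi$. Here $c=1$ in case a) and $c=1-h^{-1}(\eta,\eta)$ in case b).

We claim that $c>0$ in case b). In the Lorentzian vector space $T_xM\oplus U_x^\bot$, the graph $\Gamma$ of $\nabla U$ has the Lorentzian metric $h$, so $\Gamma^\bot$ is positive definite. The vector $(0,Z)$ is not in $\Gamma$, and its component in $\Gamma$ has square $h^{-1}(\eta,\eta)$. Thus $c$ is the square of a nonzero vector of $\Gamma^\bot$.

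Shrinking the ball, choose a function $\rho$ on it with $h^{-1}(d\rho,d\rho)<0$, and a cut-off function $\chi\not\equiv0$. The values of the Hessian for $\phi=\chi\cos k\rho$ and $\phi=\chi\sin k\rho$ add up to
$$k^2\int_Mc\,\chi^2h^{-1}(d\rho,d\rho)\dv_h+O(k),$$
so one of them is negative for large $k$. Disjoint balls give negative definite subspaces of any dimension. For the opposite functional, take $h^{-1}(d\rho,d\rho)>0$.
\end{proof}

For $\mu<0<\lambda$, the stability of $V^\mu$ was observed in \cite[Remark 3.7]{Hu}. More follows from the convexity argument for maps into negatively curved targets, which goes back to Hartman \cite{Ha}.

\begin{thm}\label{convex}
If $g$ is Lorentzian and $\tilde g$ is Riemannian, every critical point $U_0$ of $E_{\tilde g}$ is an absolute minimizer. If $\nabla U_0$ has rank at least two everywhere, then $\pm U_0$ are the only critical points. This applies to $V^\mu$ and $E_{g_\lambda}$ when $\mu<0<\lambda$.
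\end{thm}

\begin{proof}
Let $U_1$ be another unit vector field. After a change of sign, $U_0(x)$ and $U_1(x)$ lie in the same sheet of the unit hyperboloid of $T_xM$ for all $x$. This sheet is a hyperbolic space. Join them in it by the geodesic $U_s(x)$, $0\leq s\leq1$, which is smooth in $(s,x)$.

Parallel transport along a curve tangent to $X\in T_xM$ identifies the sheets isometrically. Hence $Y(s)=\nabla_XU_s$ is a Jacobi field along $U_s(x)$, and
$$\tfrac12(|Y|^2)''=|Y'|^2+|Y\wedge\partial_sU_s|^2\geq0.$$
Summing over a $\tilde g$-orthonormal frame shows that $E_{\tilde g}(U_s)$ is convex in $s$. Its derivative vanishes at $0$, so $E_{\tilde g}(U_1)\geq E_{\tilde g}(U_0)$.

If $U_1$ is critical too, this convex function is constant. Then $\nabla_XU_0\wedge\partial_sU_s|_{s=0}=0$ for all $X$, and the rank assumption gives $U_1=U_0$. Finally, $\nabla^\mu V^\mu$ has rank $2m$ by \eqref{con}.
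\end{proof}

\section{Stability on Berger spheres}

We now find all the eigenvectors of $\cJ$. For $f\in\cH^{p,q}$ put
$$\bar\partial f=(\partial f/\partial\bar z_0,\dots,\partial f/\partial\bar z_m),\qquad Gf=P(\bar\partial f).$$
Let $\cK^{p,q}=(\cH^{p,q})^{m+1}$, and define
$$\cG^{p,q}=G(\cH^{p,q}),\qquad\cW^{p,q}=\{A\in\cK^{p,q}:\ \bar z\cdot A=0\}.$$
Both spaces vanish if $q=0$. For the second one, this follows by differentiating $\bar z\cdot A=0$ with respect to $\bar z_j$. The decomposition below corresponds to Folland's decomposition of the tangential $(0,1)$-forms \cite{Fo}. We give a direct proof, which also yields the eigenvalues of $L$.

\begin{lem}\label{dec}
The space of $L^2$ horizontal vector fields is the orthogonal sum of the spaces $\cG^{p,q}$ and $\cW^{p,q}$, with $p\geq0$ and $q\geq1$. On each of them $L$ is a scalar and $\nabla^\mu_V=(\mu-n)J$ for an integer $n$, which we call the weight:
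$$
\begin{array}{c|c|c|c}
 & n & L & \dim_{\mathbb C}\\ \hline
\cG^{p,q}& q-p&\sigma_{p,q-1}+4q-2&\nu_{p,q}\\
\cW^{p,q}& q-p+1&\sigma_{p,q}-2&(m+1)\nu_{p,q}-\nu_{p,q+1}-\nu_{p-1,q}
\end{array}
$$
Moreover, $\|Gf\|^2=q(p+m)\|f\|^2$ for $f\in\cH^{p,q}$.
\end{lem}

\begin{proof}
For $f\in\cH^{p,q}$, put $k=p+q+m$ and $Rf=fz-k^{-1}|z|^2\bar\partial f$. The operator $\sum\partial^2/\partial z_j\partial\bar z_j$ sends $fz$ to $\bar\partial f$ and $|z|^2\bar\partial f$ to $k\,\bar\partial f$. Thus $Rf\in\cK^{p+1,q}$, while $\bar\partial f\in\cK^{p,q-1}$. On the sphere, Euler's identity gives
\begin{gather}
fz=Rf+\frac1k\bar\partial f,\qquad \bar z\cdot\bar\partial f=qf,\qquad\bar z\cdot Rf=\frac{p+m}kf,\label{id1}\\
P(Rf)=-\frac1kGf,\qquad Gf=\frac{p+m}k\bar\partial f-qRf.\label{id2}
\end{gather}
The $L^2$ product of the first identity with $\bar\partial f$ gives $\|\bar\partial f\|^2=kq\|f\|^2$. Hence $\|Gf\|^2=(kq-q^2)\|f\|^2$, as stated, and $G$ is injective for $q\geq1$.

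By \eqref{id2}, $V(Gf)=i(p-q+1)Gf$. Since $\sigma_{p+1,q}-\sigma_{p,q-1}=4k$, we also get
$$P\Delta_hGf=\Big(\frac{p+m}k\sigma_{p,q-1}+\frac qk\sigma_{p+1,q}\Big)Gf=(\sigma_{p,q-1}+4q)Gf.$$
On $\cW^{p,q}$ we have $V=i(p-q)$ and $P\Delta_h=\sigma_{p,q}$. With \eqref{con}, this gives the columns $n$ and $L$.

Next we show that
\begin{equation}\label{split}
\cK^{p,q}=\cW^{p,q}\oplus\bar\partial\cH^{p,q+1}\oplus R\cH^{p-1,q}.
\end{equation}
If $A\in\cK^{p,q}$ is orthogonal to the last two spaces, it is orthogonal to $\bar\partial f$ and $Rf$ for $f$ of any bidegree. It is then orthogonal to every $fz$, so $\bar z\cdot A=0$. Thus the three spaces span $\cK^{p,q}$. By \eqref{id1}, the map $A\mapsto\bar z\cdot A$ sends the last two isomorphically onto $\cH^{p,q+1}$ and $\cH^{p-1,q}$. So the sum is direct, and we obtain $\dim\cW^{p,q}$. Applying $P$ to \eqref{split} shows that the spaces in the statement span a dense subspace.

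Distinct $\cW^{p,q}$ are clearly orthogonal. Distinct $\cG^{p,q}$ differ in the weight or in the eigenvalue of $L$, so they are orthogonal too. Finally, if $A\in\cW^{p',q'}$, the $L^2$ products satisfy $(A,Gf)=(A,\bar\partial f)=-k(A,Rf)$. One of the last two vanishes, because $\bar\partial f$ and $Rf$ have different bidegrees.
\end{proof}

From now on we write $t=1/\lambda$, $\delta=\mu-2m-2$ and
\begin{equation}\label{w}
\begin{aligned}
w(n)&=2m(n-1)-2-(2m-1)\mu+t(\mu-n)^2\\
&=t(\mu-n)^2-2m(\mu-n)+\delta.
\end{aligned}
\end{equation}
Substituting Lemma \ref{dec} in \eqref{jac}, we obtain the spectrum.

\begin{prop}\label{spec}
For all $\lambda,\mu\neq0$, the operator $\cJ$ acts on $\cG^{p,q}$ and on $\cW^{p,q}$ as multiplication by
$$\alpha_{p,q}=w(q-p)+4(q-p)+4p(q+m)\quad\text{and}\quad\beta_{p,q}=w(q-p+1)+4p(q+m),$$
respectively. The index of $V^\mu$ for $E_{g_\lambda}$ is
$$2\sum_{\alpha_{p,q}<0}\nu_{p,q}+2\sum_{\beta_{p,q}<0}\big((m+1)\nu_{p,q}-\nu_{p,q+1}-\nu_{p-1,q}\big),$$
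where $p\geq0$ and $q\geq1$. The nullity is the same sum over the zero eigenvalues.
\end{prop}

The numbers $\alpha_{0,2s}$ are the coefficients $e_\lambda$ of \cite[Lemma 3.5]{Hu}. However, the only $\alpha_{p,q}$ that matters for stability when $\lambda>0$ is
$$\alpha_{0,1}=2-(2m-1)\mu+t(\mu-1)^2.$$

\begin{thm}\label{stab}
Let $m\geq1$ and $\lambda,\mu\neq0$. Put $c_1=2$ and $c_n=2m(n-1)-2$ for $n\geq2$. Then $V^\mu$ is a stable critical point of $E_{g_\lambda}$ on $(S^{2m+1},g_\mu)$ if and only if $\lambda>0$ and
\begin{equation}\label{ineq}
(\mu-n)^2\geq\lambda\big((2m-1)\mu-c_n\big)\qquad\text{for all integers }n\geq1.
\end{equation}
Equivalently, with the convention $\min\emptyset=\infty$,
$$0<\lambda\leq\Lambda_m(\mu):=\min\Big\{\frac{(\mu-n)^2}{(2m-1)\mu-c_n}:\ n\geq1,\ c_n<(2m-1)\mu\Big\}.$$
If $\lambda>0$ and all the inequalities \eqref{ineq} are strict, the Hessian is positive definite.
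\end{thm}

\begin{proof}
By Theorem \ref{lor} we may assume $\lambda>0$. Then \eqref{ineq} says that $\alpha_{0,1}\geq0$ and that $w(n)=\beta_{0,n-1}\geq0$ for $n\geq2$. These conditions are necessary, because $\cG^{0,1}\neq0$ and
$$\bar z_0^{\,n-2}\,(\bar z_1,-\bar z_0,0,\dots,0)\in\cW^{0,n-1}.$$

Conversely, by Proposition \ref{spec} every eigenvalue of weight $n\geq2$ is at least $w(n)$. On a summand of weight $n\leq1$ other than $\cG^{0,1}$ we have $p\geq1$, so $L\geq2m+2$. Its eigenvalue is therefore at least
$$2m+2-(2m-1)\mu+t(\mu-n)^2.$$
This is positive if $\mu<1/2$. If $\mu\geq1/2$, then $|\mu-n|\geq|\mu-1|$ and it is at least $\alpha_{0,1}+2m$. This proves sufficiency and the last assertion.
\end{proof}

\begin{nota}\label{shape}
For $m=1$, the inequalities with $n=2,3,4$ give the three curves of \cite[Section 4]{Hu}. For $m\geq2$, $V^\mu$ is stable for all $\lambda>0$ exactly when $\mu\leq2/(2m-1)$, and unstable for all $\lambda$ exactly when $\mu\in\{1,2,\dots,2m+1\}$. For every $m$,
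\begin{equation}\label{square}
w(n)=t(\mu-n-m\lambda)^2+\delta-m^2\lambda,
\end{equation}
so the Hessian is positive definite if $0<m^2\lambda<\delta$. If $m\geq2$ and $n>2m+2$, there is a point of the half-line $\delta=m^2\lambda>0$ with $\mu-m\lambda=n$. There the $n$-th inequality is the only equality in \eqref{ineq}. Hence each $n>2m+2$ contributes an arc to the boundary of the stability region.
\end{nota}

\section{Absolute minimizers}

Theorems \ref{lor} and \ref{convex} decide whether $V^\mu$ minimizes $E_{g_\lambda}$ when one of the parameters is negative. Let now $\lambda,\mu>0$. For any vector field $Y=uV^\mu+A$, with $A$ horizontal, \eqref{con} gives
\begin{equation}\label{dens}
\begin{aligned}
e(Y)&:=\sum_i|\nabla^\mu_{E_i}Y|^2_{g_\mu}+t|\nabla^\mu_VY|^2_{g_\mu}\\
&=|Du+\sqrt\mu\,JA|^2+|DA+\sqrt\mu\,uJ|^2+tV(u)^2+t|\nabla^\mu_VA|^2.
\end{aligned}
\end{equation}
Since $\langle DA,J\rangle=\sum\langle D_{E_i}A,JE_i\rangle=-\operatorname{div}(JA)$, we have
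\begin{equation}\label{parts}
\int_Su\langle DA,J\rangle\dv=\int_S\langle Du,JA\rangle\dv.
\end{equation}
If $U=uV^\mu+A$ is a unit field, then $u^2+|A|^2=1$. Therefore $E_{g_\lambda}(U)-E_{g_\lambda}(V^\mu)=\frac12\sqrt\lambda\,Q(U)$, where
\begin{equation}\label{Q}
\begin{aligned}
Q(U)&=\int_S(e(U)-2m\mu)\dv\\
&=\int_S\big(|Du|^2+tV(u)^2+4\sqrt\mu\,\langle Du,JA\rangle+\langle\cJ A,A\rangle\big)\dv.
\end{aligned}
\end{equation}
The last expression is a quadratic form, and a standard way to prove minimality is to show that it is nonnegative without the unit constraint. Here $u$ interacts only with the spaces $\cG^{p,q}$, whereas for $\mu\geq2$ stability is decided by the spaces $\cW^{0,q}$. This allows the method to reach the boundary of the stability region.

\begin{prop}\label{crit}
Let $\lambda,\mu>0$. Put $\gamma_{0,q}=1+tq/(2m)$, and $\gamma_{p,q}=1$ for $p\geq1$. Assume that $V^\mu$ is stable for $E_{g_\lambda}$ and that
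\begin{equation}\label{gap}
\gamma_{p,q}\,\alpha_{p,q}>4\mu
\end{equation}
for all $p\geq0$ and $q\geq1$. Then $V^\mu$ is an absolute minimizer, and the minimizers are the unit fields $uV^\mu+A$ with $u$ constant and $\cJ A=0$.
\end{prop}

\begin{proof}
Write $u=\sum u_{p,q}$ with $u_{p,q}\in\cH^{p,q}$. Since $u$ is real, $u_{q,p}=\overline{u_{p,q}}$ and $Du=\sum Y_{p,q}$, where $Y_{p,q}=2Gu_{p,q}$. By Lemma \ref{dec},
$$\|V(u)\|^2\geq2\sum_{q\geq1}q^2\|u_{0,q}\|^2=\sum_{q\geq1}\frac q{2m}\|Y_{0,q}\|^2.$$
Write $A=\sum A_{p,q}+A'$, with $A_{p,q}\in\cG^{p,q}$ and $A'$ in the sum of the $\cW^{p,q}$. All these spaces are $J$-invariant, so
\begin{align*}
Q(U)\geq{}&\sum_{p\geq0,\,q\geq1}\Big(\gamma_{p,q}\|Y_{p,q}\|^2-4\sqrt\mu\,\|Y_{p,q}\|\,\|A_{p,q}\|+\alpha_{p,q}\|A_{p,q}\|^2\Big)\\
&+\int_S\langle\cJ A',A'\rangle\dv.
\end{align*}
Each binary form in the sum is positive definite by \eqref{gap}, and the last term is nonnegative by stability. Thus $Q(U)\geq0$. Equality forces $\cJ A=0$ and $Du=0$, and then $u$ is constant because $\sigma_{p,q}>0$ for $(p,q)\neq(0,0)$. The converse is clear from \eqref{Q}.
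\end{proof}

\begin{thm}\label{min}
Let $\lambda,\mu\neq0$. In each of the following cases, $V^\mu$ is an absolute minimizer of $E_{g_\lambda}$ if and only if it is stable, that is, if and only if $0<\lambda\leq\Lambda_m(\mu)$:
\begin{itemize}
\item[a)] $\mu\leq2/(2m+3)$,
\item[b)] $2\leq\mu\leq2m+2$,
\item[c)] $m\geq4$ and $\mu>2m+2$,
\item[d)] $m\geq4$, $0<\mu<2$ and $(2m+t)\,\alpha_{0,1}>8m\mu$.
\end{itemize}
\end{thm}

\begin{proof}
Minimizers are stable. Assume that $V^\mu$ is stable, so that $\lambda>0$, $\alpha_{0,1}\geq0$ and $w(n)\geq0$ for $n\geq2$. By Theorem \ref{convex} we may suppose $\mu>0$, and it suffices to verify \eqref{gap}. For an integer $n_0$ and $d=\mu-n_0$, \eqref{w} gives
\begin{equation}\label{shift}
w(n_0-j)=w(n_0)+j\big(t(2d+j)-2m\big).
\end{equation}

a) We have $L\geq2m+2$ on $\cG^{p,q}$ unless $(p,q)=(0,1)$. Hence
\begin{equation}\label{small}
\alpha_{p,q}>2m+2-(2m-1)\mu\geq4\mu\quad\text{if }(p,q)\neq(0,1)\text{ and }0<\mu\leq\tfrac{2m+2}{2m+3}.
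\end{equation}
If $\mu\leq2/(2m+3)$, then also $\alpha_{0,1}>2-(2m-1)\mu\geq4\mu$.

\smallskip
b) If $\mu=2$, then $w(2)=-2m<0$, so we have $\mu>2$. Let $n_0\geq2$ be the largest integer less than $\mu$, so that $0<d\leq1$. From $w(n_0)\geq0$ and $\delta\leq0$ we get $td\geq2m$, and hence $t\geq2m$. For $n=n_0-j$ with $j\geq0$, \eqref{shift} gives $w(n)\geq jt(d+j)\geq2j(d+j)$. Therefore
$$w(n)+4n-4\mu\geq(2j-4)(d+j)\geq-4.$$
For $n>n_0$ the left-hand side is nonnegative. Thus $\alpha_{p,q}\geq4\mu-4+4p(q+m)$, which exceeds $4\mu$ if $p\geq1$. If $p=0$, then $\gamma_{0,q}\geq2$ and $\gamma_{0,q}\alpha_{0,q}\geq8\mu-8>4\mu$.

\smallskip
c) Now $\delta>0$. Let $n_0$ be the integer part of $\mu-\delta/m$. Then $n_0\geq2$ and
$$\delta/m\leq d<\delta/m+1<\mu/m.$$
From $w(n_0)\geq0$ we get $td\geq2m-\delta/d\geq m$. Consequently $t>m^2/\mu\geq16/\mu$, and \eqref{shift} gives $w(n_0-j)\geq tj^2$ for $j\geq0$. In particular, $w\geq0$ on all the integers.

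Fix $(p,q)$, and put $n=q-p$ and $y=\max\{3-4n/\mu,0\}$. Since $n_0>3\mu/4$, we have $n_0-n>\mu y/4$ whenever $y>0$. Therefore
$$w(n)\geq\mu y^2,\qquad4n\geq\mu(3-y).$$
Note also that $\alpha_{p,q}=w(n)+4q+4p(q+m-1)$. There are three possibilities.
\begin{itemize}
\item If $y\geq2$, then $\alpha_{p,q}>w(n)\geq4\mu$.
\item If $y<2$ and $p\geq1$, then $\alpha_{p,q}>w(n)+8n\geq\mu(y^2-2y+6)\geq5\mu$.
\item If $y<2$ and $p=0$, then $q=n>\mu/4$, so $\gamma_{0,q}>1+m/8\geq3/2$. Moreover $\alpha_{0,q}\geq\mu(y^2-y+3)\geq11\mu/4$, and the product exceeds $33\mu/8$.
\end{itemize}

d) The hypothesis is \eqref{gap} for $(p,q)=(0,1)$. For the other pairs, \eqref{small} allows us to assume $\mu\geq1/2$. If $q-p\geq2$, then $\alpha_{p,q}\geq4(q-p)\geq8$. If $q-p\leq1$, the proof of Theorem \ref{stab} gives $\alpha_{p,q}\geq\alpha_{0,1}+2m\geq8$. In both cases $\alpha_{p,q}>4\mu$.
\end{proof}

Some restriction on the parameters is necessary, as the next two constructions show. The first uses a singular competitor, an idea employed on round spheres by Wood \cite{Wo2} and by Borrelli, Brito and Gil-Medrano \cite{BBG}.

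\begin{prop}\label{nonmin}
Let $m\geq2$, $\lambda,\mu>0$ and $K=2m-2+2m\mu+t$. If
\begin{equation}\label{bad}
\alpha_{0,1}<\frac2{m-1}\Big(\frac{(2m-1)^2\mu}K-1\Big),
\end{equation}
then $V^\mu$ is not an absolute minimizer of $E_{g_\lambda}$.
\end{prop}

\begin{proof}
Write $z_0=x+iy$, $A=G\bar z_0=(1,0,\dots,0)-\bar z_0z$ and $r=|A|=\sqrt{1-|z_0|^2}$. Then $D_XA=-\bar z_0X$, $V(A)=0$, $Dy=JA$ and $V(y)=x$. For a constant $\kappa$ and $Y=A-\kappa yV^\mu$, \eqref{dens} gives
$$e(Y)=\big((\sqrt\mu-\kappa)^2+t(\mu-1)^2\big)r^2+(2m+t\kappa^2)x^2+2m(1-\kappa\sqrt\mu)^2y^2.$$
On $\{r>0\}$, the unit field $U=Y/|Y|_{g_\mu}$ satisfies $e(U)\leq e(Y)/|Y|_{g_\mu}^2\leq e(Y)/r^2$.

For the normalized round measure, $s=|z_0|^2$ has density $m(1-s)^{m-1}$ on $[0,1]$. So $r^{-2}$ is integrable, and both $x^2/r^2$ and $y^2/r^2$ have mean $1/(2m-2)$. The mean of $e(U)-2m\mu$ is therefore at most
$$\alpha_{0,1}+\frac1{m-1}\Big(2-2(2m-1)\sqrt\mu\,\kappa+\frac K2\kappa^2\Big).$$
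By \eqref{bad}, this is negative for $\kappa=2(2m-1)\sqrt\mu/K$.

It remains to smooth $U$. On $\{r>0\}$ write $U=\cos\theta\,V^\mu+\sin\theta\,A/r$, where $\theta\in(0,\pi)$ and $\cot\theta=-\kappa y/r$. Both $d\theta$ and $\nabla^\mu(A/r)$ are $O(1/r)$. Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and replace $\theta$ by $\chi(r/\varepsilon)\theta$. The resulting unit fields $U_\varepsilon$ equal $V^\mu$ near $\{r=0\}$, so they are smooth on $S$. They satisfy $e(U_\varepsilon)\leq C/r^2$ with $C$ independent of $\varepsilon$. By dominated convergence, $Q(U_\varepsilon)<0$ for small $\varepsilon$.
\end{proof}

For $m\geq2$ and $\mu>0$, the Hopf vector field is stable for the energy exactly when $\mu^{-2}\geq2m-2$ \cite{GMH}. The threshold for minimality is close to this one, but different.

\begin{cor}\label{energy}
Let $m\geq2$ and $\mu>0$.
\begin{itemize}
\item[a)] If $\mu^{-2}\geq2m+2$, then $\pm V^\mu$ are absolute minimizers of the energy, and there are no others.
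\item[b)] There is $\varepsilon_m>0$ such that, if $2m-2<\mu^{-2}<2m-2+\varepsilon_m$, the Hessian of the energy at $V^\mu$ is positive definite but $V^\mu$ is not an absolute minimizer.
\item[c)] For each $c<2$ and all large $m$, $V^\mu$ does not minimize the energy when $\mu^{-2}=2m+c$.
\end{itemize}
\end{cor}

\begin{proof}
Here $t=1/\mu$ and $\alpha_{0,1}=\mu(\mu^{-2}-2m+2)$. If $\mu<1$, then $w(n)>\alpha_{0,1}$ for $n\geq2$, because $c_n\geq2$. So the Hessian is positive definite when $\mu^{-2}>2m-2$.

In case a), $\alpha_{0,1}\geq4\mu$ and $\gamma_{0,1}>1$. By \eqref{small}, Proposition \ref{crit} applies.

For b), put $s=\sqrt{2m-2}$. At $\mu=1/s$ we have $\alpha_{0,1}=0$ and
$$(2m-1)^2-K/\mu=(s^2+1)^2-(s^3+2s^2+2)=s^3(s-1)-1\geq3-2\sqrt2>0.$$
Thus \eqref{bad} holds at this value of $\mu$, and hence near it.

For c), divide \eqref{bad} by $\mu$. The left-hand side becomes $c+2<4$. The right-hand side tends to $4$ as $m\to\infty$, since $K/(2m)\to1$.
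\end{proof}

The second construction reverses $V^\mu$ across a thin wall. It is suggested by the theory of chiral magnets (see \cite{BH}), where a term like $\langle Du,JA\rangle$ can give such walls negative energy.

\begin{prop}\label{wall}
Let $m\in\{1,2\}$ and $\lambda=\mu/(m^2+\frac12)$. For all large $\mu$, the Hessian of $E_{g_\lambda}$ at $V^\mu$ is positive definite, but $V^\mu$ is not an absolute minimizer.
\end{prop}

\begin{proof}
For large $\mu$ we have $m^2\lambda<\delta$, so the first assertion follows from Remark \ref{shape}.

Where $0<|z_0|<1$, the function $\rho=\arccos|z_0|$ satisfies $V(\rho)=0$ and $|D\rho|=1$. The unit field $Z=-JD\rho$ is invariant under the Hopf flow, so $V(Z)=JZ$ and $\nabla^\mu_VZ=\mu JZ$. Let $\theta(\rho)=\sqrt\mu\,(\rho-\pi/4)$ where this lies in $[0,\pi]$, extended by the constants $0$ and $\pi$. Put $U=\cos\theta\,V^\mu+\sin\theta\,Z$. By \eqref{dens} and \eqref{parts},
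$$Q(U)=\int_S\Big(\theta'^2-4\sqrt\mu\,\theta'\sin^2\theta+\big(|DZ|^2+t\mu^2-(2m-1)\mu\big)\sin^2\theta\Big)\dv.$$
We have $t\mu^2-(2m-1)\mu=((m-1)^2+\frac12)\mu\leq\frac32\mu$. The integrand vanishes outside the wall $\{0<\theta<\pi\}$. On the wall it is at most $\mu(1-\frac52\sin^2\theta)+C$, with $C$ independent of $\mu$.

The area $v(\rho)$ of the level sets of $\rho$ is smooth and positive near $\pi/4$, and $\int_0^\pi(1-\frac52\sin^2\theta)\,d\theta=-\pi/4$. Hence
$$Q(U)\leq-\tfrac\pi4\,v(\pi/4)\sqrt\mu+O(1),$$
which is negative for large $\mu$. Mollifying the Lipschitz function $\theta$ preserves this sign.
\end{proof}

We end with the analogue of Corollary \ref{energy} a) for the volume.

\begin{thm}\label{vol}
For every $m\geq1$ there is $\mu_m>0$ such that, if $0<\mu\leq\mu_m$, then $\pm V^\mu$ are absolute minimizers of the volume on $(S^{2m+1},g_\mu)$, and there are no others.
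\end{thm}

\begin{proof}
All constants below depend only on $m$, and $\mu\leq1$. For an endomorphism $T$ of a Euclidean space of dimension $2m+1$, put $\Phi(T)=\sqrt{\det({\rm Id}+T^*T)}$. Then $F(U)=\sqrt\mu\int_S\Phi(\nabla^\mu U)\dv$. Let $\psi(r)=\sqrt{1+r^2}-1$. For $|T|$ small enough and all $B$,
\begin{equation}\label{supp}
\Phi(T+B)\geq\Phi(T)+d\Phi_T(B)+\tfrac12\psi(|B|).
\end{equation}
Indeed, the Hessian of $\Phi$ at $0$ is the identity and $\psi(r)\leq r^2/2$, so \eqref{supp} holds when $|T|,|B|\leq r_0$, for some $r_0>0$. For $|B|\geq r_0$ it follows, if $|T|$ is small, from
$$\Phi(T+B)\geq\sqrt{1+|T+B|^2}\geq1+\psi(|B|)-|T|$$
and $\Phi(T)+d\Phi_T(B)\leq1+C|T|(1+|B|)$.

Let $U=uV^\mu+A$ be a unit field. Write $\nabla^\mu U=T+B$, where $T(V^\mu)=0$ and $T(X)=\sqrt\mu\,(uJX+\langle JA,X\rangle V^\mu)$ for horizontal $X$. Then $B(X)=X(u)V^\mu+D_XA$ and, with respect to $g_\mu$,
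$$|B|^2=|Du|^2+|DA|^2+\mu^{-1}\big(V(u)^2+|\nabla^\mu_VA|^2\big).$$
The endomorphism $T^*T$ vanishes on $V$ and equals $\mu\,{\rm Id}+O(\mu|A|^2)$ on $V^\bot$. Hence $\Phi(T)=(1+\mu)^m+O(\mu|A|^2)$, and the gradient of $\Phi$ at $T$ is
$$\Phi(T)\,T({\rm Id}+T^*T)^{-1}=(1+\mu)^{m-1}T+O(\mu^{3/2}|A|^2).$$
By \eqref{parts}, $\int_Sg_\mu(T,B)\dv=2\sqrt\mu\int_S\langle Du,JA\rangle\dv$. Since $|A|\leq1$, we also have $|A||B|\leq C(|A|^2+\psi(|B|))$. Integrating \eqref{supp}, we obtain for small $\mu$
\begin{equation}\label{volest}
\frac{F(U)-F(V^\mu)}{\sqrt\mu}\geq\int_S\Big(\tfrac12\psi(|B|)-C\sqrt\mu\,\big(|A|^2+\psi(|B|)\big)\Big)\dv.
\end{equation}

It remains to bound $A$ in terms of $B$. Extend $D$ to a connection $\hat D$ on $V^\bot$ by $\hat D_VA=V(A)-JA$. This is the pull-back of the Levi-Civita connection of $\mathbb CP^m$, so it is $U(m+1)$-invariant and has holonomy $U(m)$. Fix a loop $\omega$ in $S$, of round length $\ell$, with holonomy $-{\rm Id}$. For each $k\in U(m+1)$,
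$$2|A(k\omega(0))|\leq\int_{k\omega}|\hat DA|,$$
where the norms are round. Jensen's inequality and averaging over $k$ give $\int_S\psi(2|A|/\ell)\dv\leq\int_S\psi(|\hat DA|)\dv$. Now $|\hat DA|\leq|B|+\mu|A|$ and $\psi(a+b)\leq2\psi(a)+2\psi(b)$. As $|A|\leq1$, it follows that
$$\int_S|A|^2\dv\leq C\int_S\big(\psi(|B|)+\mu^2|A|^2\big)\dv.$$
For small $\mu$ the last term can be absorbed, and the right-hand side of \eqref{volest} is then at least $\frac14\int_S\psi(|B|)\dv$. Thus $F(U)\geq F(V^\mu)$. Equality forces $B=0$, hence $A=0$ and $U=\pm V^\mu$.
\end{proof}

Theorem \ref{stab} closes the stability problem for $E_{g_\lambda}$. The description of the region where $V^\mu$ is an absolute minimizer is not complete: we do not know its exact boundary for $2/(2m+3)<\mu<2$, nor for $\mu>2m+2$ when $m\leq3$. In particular, Theorem \ref{min} c) is false for $m\leq2$ by Proposition \ref{wall}, and we do not know whether it holds for $m=3$.

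\end{document}
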